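# Bisimilarity of Hierarchical Systems Is PSPACE-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that strong bisimilarity of finite systems described by non-recursive procedures can be decided in polynomial space. The same holds for isomorphism and bisimilarity of unordered trees described by non-linear straight-line grammars. These problems were known to lie between PSPACE and EXPTIME, and are thus PSPACE-complete. The algorithm is based on summaries for two procedure instances at a time. In order to keep their calling contexts small, we show that an argument is either equivalent to a state inside the two instances or can be replaced by a fresh atom. The same algorithm decides bisimilarity of systems of bounded treewidth in AC¹. Finally, we show that weak and branching bisimilarity are EXPTIME-complete for hierarchical systems and P-complete for bounded pathwidth.

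*Keywords:* bisimilarity, hierarchical systems, procedure summaries, tree grammars, treewidth

---

How much memory is needed to decide whether two states behave alike, if their system is assembled from procedures which call each other without recursion? Such *hierarchical* systems [1, 11] can be exponentially larger than their descriptions. For explicitly given systems, bisimilarity is P-complete [2], so expanding all calls gives an algorithm in exponential time. Brenguier, Göller and Sankur [3] proved PSPACE-hardness and left the gap open. Lohrey, Maneth and Peternek [12] met the same gap for trees described by straight-line grammars which may copy their parameters: unordered isomorphism and bisimilarity are PSPACE-hard and in EXPTIME.

The question has a counterpart for explicit systems. Ganardi, Göller and Lohrey [5] showed that bisimilarity is in logarithmic space for trees, and in AC¹ if one of the two systems is a tree. *Simulation*, on the other hand, is P-complete already for bounded pathwidth. They left open whether bisimilarity is in NC for bounded treewidth. To the best of our knowledge, none of these gaps has been closed since.

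The obstacle is the size of calling contexts. A procedure instance has few exits, but exponentially many inner states to which these exits may be related. Our way around it comes from the analysis of Herbrand equalities by Schulze Frielinghaus, Petter and Seidl [14]. They summarize procedures for equalities between *two* variables, and distinguish *small* values, which occur as subterms in the program, from *large* ones. Large values factorize uniquely and can be treated generically, while small values are tried one by one.

We transfer this distinction from terms to behaviors. Given two procedure instances, we call a state small if it is equivalent to one of their inner states, and large otherwise. A small state is described by the name of one such inner state. A large state behaves like a free variable. The notion of smallness is chosen anew for every pair of instances, so descriptions of contexts do not accumulate along a chain of calls.

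Related devices have been used before. Kučera and Mayr [9] compare a pushdown process with an explicit finite system by annotating exits with states of that system. Here both sides are succinct, and the representatives are taken from the instances under comparison. Replacing a continuation by an equivalent, recursively defined one is familiar from proofs for deterministic pushdown automata [15]. Our reuse of space follows Savitch [13].

We obtain the following results:

- Bisimilarity of hierarchical systems is PSPACE-complete. The upper bound allows cycles, arbitrarily many entries and exits, and probabilities (Theorem 5.3).
- Unordered isomorphism and bisimilarity for non-linear tree grammars are PSPACE-complete (Theorem 5.4).
- For bounded treewidth, bisimilarity is in AC¹, and its counting and probabilistic variants are in TC¹ (Theorem 5.2).
- For weak and branching bisimilarity, the corresponding problems are EXPTIME-complete and P-complete (Theorem 6.1).

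Section 1 introduces systems and their decompositions, and Section 2 their summaries. Section 3 proves the basic property of small and large states. In Section 4 we use it to compute summaries recursively. Section 5 derives the upper bounds, and Section 6 treats silent steps.

## 1. Systems

Let $\mathbb M$ be one of the monoids $\mathbb B=(\{0,1\},\vee)$, $(\mathbb N,+)$ or $(\mathbb Q_{\ge0},+)$. A *system* $S$ consists of a finite set $V$ of states and a finite family of edges. Each edge has a source, a target, an action and a non-zero weight in $\mathbb M$. Parallel edges are allowed. By $w_S(u,a,K)$ we denote the sum of the weights of all $a$-edges from $u$ into the set $K$. A state label is modeled by a loop with a dedicated action.

An equivalence $R$ on $V$ is *stable* if $u\,R\,v$ implies

$$w_S(u,a,K)=w_S(v,a,K)$$

for all actions $a$ and all classes $K$ of $R$. The join of two stable equivalences is stable, since each of its classes is a union of classes of either one. Hence there is a largest stable equivalence. We denote it by $\sim_S$ and call it *bisimilarity*.

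For $\mathbb B$, this is strong bisimilarity. For $\mathbb N$, it also counts successors. For $\mathbb Q_{\ge0}$, it covers probabilistic bisimilarity [10]. Two systems are compared within their disjoint union.

A *decomposition* of $S$ is a rooted tree whose nodes, called *pieces*, carry subsets of $V$. We identify a piece with its set when no confusion can arise. The root is $V$, and the children of a piece $P$ are pairwise disjoint subsets of $P$. Furthermore:

- the *own states* of $P$ are those which belong to no child of $P$;
- the set $\partial P$ of *exits* consists of the states outside $P$ which are targets of edges starting in $P$.

The decomposition has *width* $k\ge1$ if every piece has at most $k$ children, at most $k$ own states and at most $k$ exits. Its *depth* is the height of the tree. No bound on the out-degree of states is assumed.

**Example 1.1.** Encode a term by one state per node, with a loop labeled by the operator and a $\downarrow$-edge of weight 1 to each argument. Over $\mathbb N$, bisimilarity then means equality up to the order of arguments.

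The templates $f(x,g(c))$ and $f(x,x)$ give rise to pieces $P=\{p,p_1,p_2\}$ and $Q=\{q\}$. Here $p,q$ are the roots, $p_1$ stands for $g(c)$, and $p_2$ for $c$. If both templates receive the same argument, its root $b$ is their only exit. We have $p\sim q$ iff $b\sim p_1$. ∎

## 2. Summaries for Pairs of Pieces

Fix a system $S$ with a decomposition of width $k$. Let $A=\{\alpha_1,\dots,\alpha_{2k}\}$ be a set of new states, called *atoms*. The only edge leaving $\alpha_i$ is a loop of weight 1, whose action is used by no other atom and does not occur in $S$. An atom is therefore bisimilar to no other state.

Let $\mathcal P$ be a set of one or two pieces at the same depth, and let $U$ be their union. A *wiring* for $\mathcal P$ is a map $\rho$ which assigns to every $P\in\mathcal P$ and every $b\in\partial P$ an element

$$\rho(P,b)\in U\cup A .$$

The *local system* $S[\mathcal P,\rho]$ has the states $U\cup A$. Besides the loops of the atoms, it has one edge for each edge of $S$ which starts in some $P\in\mathcal P$:

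- if the target lies in $P$, the edge is unchanged;
- if the target is $b\in\partial P$, the edge is redirected to $\rho(P,b)$.

The *summary* of $\mathcal P$ is the set of all triples $(\rho,u,v)$ such that $u$ and $v$ are bisimilar in $S[\mathcal P,\rho]$. A triple is described by $O(k)$ names of states, however large the pieces are.

The root has no exits. Its only local system is $S$ together with isolated atoms. Thus the summary of the root is just $\sim_S$, extended by the identity on atoms.

**Example 2.1.** Consider the pieces of Example 1.1. If both exits are wired to $p_1$, then $p$ and $q$ are bisimilar in the local system. If both are wired to $p_2$ or to an atom, they are not. The exits may also be wired to $p$, which makes the local system cyclic. ∎

## 3. Small and Large States

Let $L$ be a system and $U$ a set of its states. A state $x$ of $L$ is *small* for $U$ if $x\sim_L u$ for some $u\in U$, and *large* otherwise.

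Consider a system $L'$ with states $U\cup A$, where $A$ is a fresh copy of the atoms whose actions do not occur on edges starting in $U$. We call $L'$ a *faithful restriction* of $L$ to $U$ if its edges starting in $U$ arise from those of $L$ by changing targets as follows:

1. A small target $x$ is replaced by some $x'\in U$ with $x'\sim_L x$. The choice may depend on the edge.
2. A large target is replaced by an atom. Two large targets receive the same atom iff they are bisimilar in $L$.

**Theorem 3.1.** *If $L'$ is a faithful restriction of $L$ to $U$, then $\sim_L$ and $\sim_{L'}$ agree on $U$.*

*Proof.* To every class $K$ of $\sim_L$ we associate a set $K'$ of states of $L'$. If $K$ meets $U$, let $K'=K\cap U$. Otherwise, let $K'$ consist of the atom assigned to the targets in $K$, or be empty if no edge from $U$ enters $K$.

An edge starting in $U$ enters $K$ in $L$ iff it enters $K'$ in $L'$. Hence

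$$w_L(u,a,K)=w_{L'}(u,a,K')\qquad\text{for all }u\in U. \tag{1}$$

The non-empty sets $K'$, together with the singletons of the unused atoms, partition the states of $L'$. By (1), this partition is stable. Therefore $u\sim_L v$ implies $u\sim_{L'}v$ for $u,v\in U$.

For the converse, let $R$ be obtained from $\sim_L$ by merging two classes $K_1,K_2$ whenever both meet $U$ and $K_1',K_2'$ lie in the same class of $\sim_{L'}$. For a class $N$ of $R$, let $N'$ be the union of the sets $K'$ with $K\subseteq N$. Since an atom is bisimilar only to itself, $N'$ is either empty or a class of $\sim_{L'}$.

We claim that $R$ is stable in $L$. Let $x\,R\,y$. If $x\sim_L y$, then $x$ and $y$ have the same weights into $N$, because $N$ is a union of classes of $\sim_L$. Otherwise there are $u,v\in U$ with $x\sim_L u\sim_{L'}v\sim_L y$. Summing (1) over the classes in $N$, we obtain

$$w_L(x,a,N)=w_L(u,a,N)=w_{L'}(u,a,N')=w_{L'}(v,a,N')=w_L(v,a,N)=w_L(y,a,N).$$

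Thus $R$ is stable and hence contained in $\sim_L$. In particular, $u\sim_{L'}v$ implies $u\sim_L v$ for $u,v\in U$. ∎

A large state may well have successors which are small. Theorem 3.1 says that this is invisible from $U$. It is essential here that bisimilarity is an equivalence: one representative determines the relation of an exit to all of $U$. For the simulation preorder, such a representative need not exist.

## 4. Computing Summaries

Theorem 3.1 presupposes that we know which exits are small. In the presence of cycles, this cannot simply be determined bottom-up. We therefore try all possibilities and verify the outcome.

Fix a local system $L=S[\mathcal P,\rho]$. Let $\mathcal C$ be the set of all children of pieces in $\mathcal P$, so $|\mathcal C|\le2k$. For $C\in\mathcal C$ with parent $P$ and for $b\in\partial C$, put

$$\theta(C,b)=\begin{cases}b&\text{if }b\in P,\\ \rho(P,b)&\text{otherwise.}\end{cases}$$

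In the second case we have $b\in\partial P$, so $\theta$ is well defined. An edge of $S$ from $C$ to $b$ ends in $\theta(C,b)$ in the system $L$.

Let $Z$ consist of all states $\theta(C,b)$, the own states of the pieces in $\mathcal P$, and the atoms of $L$. Then $|Z|\le 2k^2+4k\le6k^2$. Every state of $L$ which lies in no child belongs to $Z$.

A *certificate* is a pair $(Y,E)$, where $Y\supseteq Z$ is a set of at most $18k^3$ states of $L$ and $E$ is an equivalence on $Y$. It determines wirings for the children, and by means of these, a relation on all of $L$.

**The wirings.** Fix an order on the states. Let $\mathcal D\subseteq\mathcal C$ have one or two elements, with union $W$. For $C\in\mathcal D$ and $b\in\partial C$, consider the $E$-class of $\theta(C,b)$.

- If this class meets $W$, then $\rho_{\mathcal D}(C,b)$ is its least element in $W$.
- Otherwise $\rho_{\mathcal D}(C,b)$ is an atom. At most $2k$ classes arise in this case. They receive $\alpha_1,\alpha_2,\dots$ in the order of their least elements.

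We write $\sim_{\mathcal D}$ for bisimilarity in $S[\mathcal D,\rho_{\mathcal D}]$. This relation can be read off the summary of $\mathcal D$.

**The relation.** We define a symmetric relation $\approx$ on the states of $L$ by three cases.

1. If $x\in C$ and $y\in C'$ for children $C,C'\in\mathcal C$, possibly equal, then $x\approx y$ iff $x\sim_{\{C,C'\}}y$.
2. If $x$ lies in no child and $y\in C\in\mathcal C$, then $x\approx y$ iff some $x'\in Y\cap C$ satisfies $x\,E\,x'$ and $x'\sim_{\{C\}}y$.
3. If neither $x$ nor $y$ lies in a child, then $x\approx y$ iff $x\,E\,y$.

The certificate is *valid* if $\approx$ is an equivalence and is stable in $L$.

**Theorem 4.1.** *Two states $u,v$ are bisimilar in $L$ iff there is a valid certificate with $u\approx v$.*

*Proof.* If a certificate is valid, then $\approx$ is stable and hence contained in $\sim_L$.

For the other direction, we construct a certificate for which $\approx$ equals $\sim_L$. Start with $Z$. For every $z\in Z$ and every $C\in\mathcal C$ which contains a state bisimilar to $z$, add one such state. The resulting set $Y$ has at most $(2k+1)|Z|\le18k^3$ elements. Let $E$ be the restriction of $\sim_L$ to $Y$.

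Consider any $\mathcal D$, with union $W$. By the choice of $Y$, the $E$-class of a state $z\in Z$ meets $W$ iff $z$ is small for $W$. We compare the edges of $L$ and $S[\mathcal D,\rho_{\mathcal D}]$ which start in $C\in\mathcal D$.

- An edge which stays inside $C$ in $S$ has the same target in both systems.
- An edge which leads to $b\in\partial C$ in $S$ has the target $z=\theta(C,b)$ in $L$. If $z$ is small for $W$, then $\rho_{\mathcal D}(C,b)$ is a state of $W$ bisimilar to $z$. If $z$ is large, then $\rho_{\mathcal D}(C,b)$ is an atom, and two such targets receive the same atom iff they are bisimilar in $L$.

Hence $S[\mathcal D,\rho_{\mathcal D}]$ is a faithful restriction of $L$ to $W$. By Theorem 3.1, $\sim_{\mathcal D}$ agrees with $\sim_L$ on $W$.

It follows that $\approx$ agrees with $\sim_L$ in case 1. In case 2, $x\approx y$ implies $x\sim_L x'\sim_L y$. Conversely, assume $x\sim_L y$. Since $x\in Z$, the set $Y\cap C$ contains some $x'\sim_L x$. Then $x'\sim_L y$, and so $x\approx y$. Case 3 holds by the definition of $E$. ∎

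If $\mathcal C$ is empty, only case 3 occurs and no further summary is needed. Theorem 4.1 thus provides a recursive algorithm. The recursive queries again concern at most two pieces, and the descriptions of their wirings do not grow.

**Example 4.2.** Let $S$ have the edges $p\xrightarrow{a}b$ and $b\xrightarrow{a}p$. Let the root have the own state $b$ and the child $\{p\}$. A certificate with $p\,E\,b$ wires the exit $b$ back to $p$. If it keeps the atoms apart, it is valid and proves $p\sim b$.

If the edge leaving $b$ is deleted, the same certificate yields the same relation $\approx$. This relation is no longer stable, and the certificate is rejected. ∎

## 5. Analysis of Computational Complexity

Weights are written in binary. Multiplying all weights by one positive number does not change stability. Rational weights can therefore be made integral by multiplying with the product of the denominators in the input, which is possible in logarithmic space [8]. So it suffices to consider $\mathbb B$ and $\mathbb N$.

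**Theorem 5.1.** *Let $S$ have a decomposition of width $k$ and depth $h$. Assume that states, edges, actions, weights and pieces are written with $\ell\ge\log k$ bits. Assume further that the following can be computed in space $s\ge\ell$: validity of names, the components of an edge, the children of a piece, and membership of a state in a piece. Then $\sim_S$ can be decided in space $O((h+1)(k^3\ell+s))$.*

*Proof.* For a query $(\mathcal P,\rho,u,v)$, we enumerate all certificates. Each takes $O(k^3\ell)$ bits. Exits and own states are found by enumerating edges and states.

To check that $\approx$ is an equivalence, we run through all triples of states. To check stability, we run through all $x\approx y$, all actions $a$ and all states $z$, and compare

$$w_L(x,a,\{z'\mid z'\approx z\})\quad\text{with}\quad w_L(y,a,\{z'\mid z'\approx z\}).$$

Both sums are accumulated by running through the edges, and have $O(\ell)$ bits.

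The relation $\approx$ is never stored. Each test is answered by recursive queries, which reuse the same space. Every level of the recursion thus needs space $O(k^3\ell+s)$, and there are at most $h+1$ levels. Correctness follows from Theorem 4.1. ∎

### 5.1. Systems of Bounded Treewidth

The treewidth of a system is that of its underlying undirected graph. We use the following result of Elberfeld, Jakoby and Tantau [4]. For fixed $t$ and graphs with $n$ vertices and treewidth at most $t$, one can compute in logarithmic space a tree decomposition whose tree is binary, whose depth is $O(\log n)$, and whose width depends on $t$ only.

**Theorem 5.2.** *For every fixed $t$, bisimilarity of systems of treewidth at most $t$ is in* AC¹ *for $\mathbb B$, and in* TC¹ *for $\mathbb N$ and $\mathbb Q_{\ge0}$. In particular, it is in* NC².

*Proof.* Compute a tree decomposition as above. For a node $i$, let $P_i$ be the set of states whose topmost bag lies in the subtree of $i$. The own states of $P_i$ belong to the bag of $i$. An exit of $P_i$ shares a bag with a state of $P_i$, so it occurs inside this subtree. It also occurs outside, and hence belongs to the bag of $i$ as well. We obtain a decomposition of constant width $k$ and depth $O(\log n)$.

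There are polynomially many queries $(\mathcal P,\rho,u,v)$, and polynomially many certificates for each. We build a circuit with one gate per query. For a fixed query and certificate, every bit $x\approx y$ is a constant or a disjunction of gates for queries one level deeper.

Being an equivalence is a conjunction over triples of states. For $\mathbb B$, stability is a conjunction of equivalences between disjunctions over edges. For $\mathbb N$, it is a conjunction of comparisons between sums of selected input weights, and these have threshold circuits of constant depth. The gate for the query is a disjunction over all certificates.

Each level of the decomposition thus contributes constant depth. The whole circuit has unbounded fan-in, polynomial size and depth $O(\log n)$, and can be written in logarithmic space. Such circuits can be evaluated in AC¹, or in TC¹ if they contain threshold gates. Both classes are closed under logarithmic-space reductions. ∎

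### 5.2. Hierarchical Systems

A *hierarchical system* is a sequence of procedures $M_1,\dots,M_m$. Procedure $M_i$ consists of:

- a list of *ports* and a set of *inner vertices*;
- weighted edges with actions between its vertices, where ports count as vertices;
- calls $M_j(v_1,\dots,v_r)$ with $j<i$, where $r$ is the number of ports of $M_j$ and $v_1,\dots,v_r$ are vertices of $M_i$.

The procedure $M_m$ has no ports. A call is expanded by adding a fresh copy of $M_j$ and identifying its ports with $v_1,\dots,v_r$. The described system is obtained by expanding all calls, starting from $M_m$. Edges may both enter and leave ports, so the system may contain cycles through many procedures.

An *instance* is a sequence of nested calls starting in $M_m$. A state is named by an instance together with an inner vertex, and an edge by an instance together with a declared edge.

**Theorem 5.3.** *Bisimilarity of hierarchical systems is in* PSPACE *for $\mathbb B$, $\mathbb N$ and $\mathbb Q_{\ge0}$. For $\mathbb B$ and $\mathbb N$ it is* PSPACE-*complete.*

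*Proof.* Let $n$ be the size of the description. The piece of an instance $I$ consists of all states created by $I$ or by instances below it. Its children correspond to the calls of $I$, and its own states to the inner vertices of $I$.

A state of this piece is an endpoint only of edges declared in $I$ or below. The other endpoint of such an edge lies in the piece or is the image of a port of $I$. Hence width and depth are at most $n$.

Names have polynomial length. The endpoints of an edge are found by following ports upwards along its instance, and membership in a piece is a prefix test. Theorem 5.1 now gives polynomial space.

Hardness for $\mathbb B$ was shown in [3]. For both $\mathbb B$ and $\mathbb N$, it also follows from the reduction in the next subsection. ∎

### 5.3. Non-linear Tree Grammars

A *straight-line tree grammar* has exactly one rule $B(x_1,\dots,x_r)\to t$ for each nonterminal $B$, and no recursion. The term $t$ is built from terminals, nonterminals and the parameters $x_i$, each of which may occur any number of times. The start nonterminal has no parameters. It derives a single tree, possibly of doubly exponential size.

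**Theorem 5.4.** *For trees given by straight-line tree grammars, both isomorphism as unordered trees and bisimilarity are* PSPACE-*complete.*

*Proof.* Both problems are PSPACE-hard by [12]. We reduce them to bisimilarity of hierarchical systems.

First we process the nonterminals, callees before callers. If the right-hand side of $B$ has become a parameter $x_i$, we replace every call $B(t_1,\dots,t_r)$ by $t_i$ and delete $B$. Afterwards, no right-hand side is a parameter.

Each remaining $B$ becomes a procedure $M_B$ with one port for the root of its right-hand side and one port for each parameter. Every other non-parameter node of the right-hand side becomes an inner vertex. The nodes contribute as follows:

- A node $v$ with terminal $f$ and children $v_1,\dots,v_r$ contributes an $f$-loop at $v$ and a $\downarrow$-edge from $v$ to each $v_i$, all of weight 1.
- A node $v$ with nonterminal $B'$ and children $v_1,\dots,v_r$ contributes the call $M_{B'}(v,v_1,\dots,v_r)$.

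By induction on the nonterminals, unfolding the root of an instance along $\downarrow$ yields the tree derived from its nonterminal, with the unfoldings of the arguments substituted for the parameters. A final procedure calls the start procedures of the two given grammars.

The $\downarrow$-edges are acyclic. By induction on height, two states are bisimilar over $\mathbb N$ iff their unfoldings are isomorphic as unordered labeled trees. They are bisimilar over $\mathbb B$ iff their unfoldings are bisimilar. Theorem 5.3 provides the upper bound. ∎

## 6. Silent Steps

Now let $\mathbb M=\mathbb B$, and let $\tau$ be a silent action. Write $\Rightarrow$ for a possibly empty sequence of $\tau$-steps. Consider a symmetric relation $R$, a pair $u\,R\,v$ and a step $u\xrightarrow{a}u'$.

- In a *weak* bisimulation, there must be $v'$ with $u'\,R\,v'$ and $v\Rightarrow\xrightarrow{a}\Rightarrow v'$. For $a=\tau$, it suffices that $v\Rightarrow v'$.
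- In a *branching* bisimulation [6], either $a=\tau$ and $u'\,R\,v$, or $v\Rightarrow v''\xrightarrow{a}v'$ with $u\,R\,v''$ and $u'\,R\,v'$.

Branching bisimilarity implies weak bisimilarity. Both are decidable in polynomial time on explicit systems [7].

Silent steps allow a piece to inspect the successors of a large exit. A single exit can then carry a whole table of bits, and the bounds of Section 5 are lost.

**Theorem 6.1.** *Weak and branching bisimilarity are* P-*complete for acyclic systems of pathwidth at most 13, and* EXPTIME-*complete for hierarchical systems.*

*Proof.* The upper bounds follow from [7], after expansion in the hierarchical case.

For the lower bounds, consider a deterministic Turing machine on an input of length $n\ge1$. Let its time bound $T\ge2$ be a power of two. We use the usual encoding of configurations by a local rule $\delta\colon\Gamma^3\to\Gamma$, shifting the positions by one in each step:

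$$c_t(j)=\delta\bigl(c_{t-1}(j),\,c_{t-1}(j+1),\,c_{t-1}(j+2)\bigr).$$

The row $c_0$ is blank except for the initial configuration at positions $T,\dots,T+n-1$. We may assume that the machine accepts iff $c_T(0)$ is a dedicated symbol $\mathit{acc}$.

We write $a.x+a'.y$ for a state with an $a$-edge to $x$ and an $a'$-edge to $y$. The actions are the symbols of $\Gamma$ together with $\tau,\mathsf a,\mathsf i,\mathsf l,\mathsf m,\mathsf r$. Let $b_{-1}$ and $I_0$ have no edges, let $I_{j+1}=\mathsf a.I_j$, and define

$$
\begin{aligned}
x(t,j)&=\mathsf i.I_j+\mathsf l.b_{t-1}+\mathsf m.b_{t-1}+\mathsf r.b_{t-1},\\
u(t,j,s)&=\tau.b_t+s.x(t,j),\\
y(t,j,s_1,s_2,s_3)&=\mathsf i.I_j+\mathsf l.u(t-1,j,s_1)+\mathsf m.u(t-1,j+1,s_2)+\mathsf r.u(t-1,j+2,s_3),\\
b_0&=\sum_{j<2T+n}c_0(j).x(0,j),\\
b_t&=\sum_{j<2T}\ \sum_{s_1,s_2,s_3\in\Gamma}\delta(s_1,s_2,s_3).y(t,j,s_1,s_2,s_3)\qquad(1\le t\le T).
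\end{aligned}
$$

Only the states $u(t,j,s)$ have $\tau$-steps. For $j+2t\le2T$, we prove the following by induction on $t$:

(a) If $c_t(j)=s$, then $u(t,j,s)$ and $b_t$ are branching bisimilar.

(b) If $u(t,j,s)$ and $b_t$ are weakly bisimilar, then $c_t(j)=s$.

For (a), we first note that $b_t$ has an $s$-successor which is branching bisimilar to $x(t,j)$. For $t=0$, this is $x(0,j)$ itself. For $t>0$, take the state $y(t,j,s_1,s_2,s_3)$ with the true symbols of row $t-1$, and apply the inductive hypothesis.

This successor answers the $s$-step of $u(t,j,s)$. The $\tau$-step is answered by staying at $b_t$. Every step of $b_t$ is answered by first taking that $\tau$-step.

For (b), neither $b_t$ nor its successors have $\tau$-steps. So some $s$-successor of $b_t$ is weakly bisimilar to $x(t,j)$. Comparing $\mathsf i$-successors shows that it belongs to position $j$. For $t=0$, this proves the claim.

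For $t>0$, the successor is some $y(t,j,s_1,s_2,s_3)$ with $\delta(s_1,s_2,s_3)=s$. Its $\mathsf l$-, $\mathsf m$- and $\mathsf r$-steps can be answered by $x(t,j)$ only with the state $b_{t-1}$. By the inductive hypothesis, $s_1,s_2,s_3$ are the true symbols of row $t-1$. Hence $c_t(j)=s$.

Thus, for both equivalences, the machine accepts iff $u(T,0,\mathit{acc})$ is equivalent to $b_T$.

It remains to lay out the system. Each $b_t$ is a single state, and each row $t$ has its own chain $I_0,I_1,\dots$. A summand of $b_t$ for position $j$ uses at most the five shared states $b_t,b_{t-1},b_{t-2},I_j,I_{j+1}$. All other states it needs are private copies, at most nine in number.

List the summands by row and then by position, with one bag for each, and add a last bag for the test $u(T,0,\mathit{acc})$. This is a path decomposition with at most 14 states per bag. For polynomial $T$, the system can be written in logarithmic space, which proves P-hardness.

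For exponential $T$, we describe the system by doubling.

- A procedure for $2^{p+1}$ consecutive positions calls the procedure for $2^p$ positions twice. Its ports are the three $b$-states and the two ends of the chain segment. The middle state of the segment is an inner vertex.
- For $p\ge1$, a procedure for $2^{p+1}$ consecutive rows calls the procedure for $2^p$ rows twice. Its ports are the two $b$-states preceding these rows and the last two $b$-states among them. The last two $b$-states of the first half are inner vertices.
- Row 0 consists of two blank segments of length $T$, again obtained by doubling, and $n$ explicit summands.

The description has size polynomial in $n+\log T$. This proves EXPTIME-hardness. ∎

## 7. Conclusion

We have shown that bisimilarity of hierarchical systems is PSPACE-complete, as are unordered isomorphism and bisimilarity for non-linear tree grammars. For bounded treewidth, bisimilarity is in AC¹. All upper bounds rest on the distinction between small and large values from [14], taken relative to two pieces at a time. It lets us describe the context of these pieces by one representative or one atom per exit. With silent steps, the problems are as hard as expansion suggests.

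Two questions remain open. We do not know whether bisimilarity for bounded treewidth can be decided in logarithmic space, as it can for trees. Nor does our method decide whether equality of *ordered* trees given by non-linear grammars is in polynomial time.
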